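# Consensus Trees in Linear and Almost Linear Time, and the Complexity of R\* Consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three standard ways of summarizing $k$ phylogenetic trees on $n$ leaves. We construct the frequency difference consensus tree in optimal $O(kn)$ time, and a greedy consensus tree in $O(kn\log\log n)$ expected time. Both algorithms are randomized. For the R\* consensus tree, every previous algorithm took at least quadratic time, even for two trees. We give a near-linear algorithm for two trees and an $O(n^{1.41})$ algorithm for every fixed $k$. For every fixed $k\ge6$, we show that the problem is equivalent, up to polylogarithmic factors, to finding which vertices of a graph with $n$ edges lie in a triangle.

## 1. Introduction

Let $X=\{1,\dots,n\}$. Two sets *cross* if they intersect and neither contains the other. We identify a rooted phylogenetic tree with its family of *clusters*, the leaf sets of its nodes. Thus a *tree on $X$* is a family of pairwise non-crossing nonempty subsets of $X$ that includes $X$ and all singletons. It has fewer than $2n$ clusters and is stored as an ordinary rooted tree. The *star* has only the trivial clusters, namely $X$ and the singletons.

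The input consists of trees $T_1,\dots,T_k$ on $X$. The *frequency* of a cluster is the number of input trees that contain it. We consider three consensus methods.

* A **greedy consensus tree** is obtained from the star by scanning the input clusters in order of non-increasing frequency, with ties broken arbitrarily. Each cluster is added if it crosses none added before.
* The **frequency difference consensus tree** consists of the input clusters that are strictly more frequent than every input cluster they cross.
* A tree *votes for* $ab|c$ if one of its clusters contains $a$ and $b$ but not $c$. We say that $ab|c$ *wins* if it gets more votes than each of $ac|b$ and $bc|a$. A nonempty set $A$ is *strong* if $ab|c$ wins for all distinct $a,b\in A$ and all $c\notin A$. The strong sets form the **R\* consensus tree** [6, 18].

Greedy consensus is among the most widely used methods. R\* consensus is a statistically consistent estimator of a species tree from gene trees, which greedy consensus is not [8].

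The basic algorithmic question is which consensus trees can be built in time close to the input size $\Theta(kn)$. Linear time is known for the majority-rule and loose consensus trees [15].

### Previous bounds

Gawrychowski, Landau, Sung and Weimann [12] improved greedy consensus from $O(kn^2)$ [15] to $O(kn^{1.5}\log n)$, and frequency difference consensus to $O(kn\log^2n)$. The table gives the best bounds we know of since then. The notation $\tilde O$ hides polylogarithmic factors.

| Problem | Best previous bound | This paper |
|---|---|---|
| Greedy | $\tilde O(kn)$, Wu [22]; $O(k^2n)$, Sung [21] | $O(kn\log\min\{k,\log n\})$ |
| Frequency difference | $O(kn\log n)$, Jansson, Sung, Tabatabaee and Yang [17] | $O(kn)$ |
| R\*, $k=2$ | $O(n^2)$, Jansson, Sung, Vu and Yiu [18] | $\tilde O(n)$ |
| R\*, fixed $k\ge3$ | $O(n^2\log^{4/3}n)$ for $k=3$; $O(n^2\log^{k+2}n)$ in general [18] | $O(n^{1.41})$ |

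The previous bounds are deterministic. Ours use randomness as specified below.

### Results

We use a word RAM with $\Theta(\log kn)$-bit words, and write $\log x$ for $\max(1,\log_2x)$. "With high probability" means with probability at least $1-(kn)^{-c}$, for any chosen constant $c$.

**Theorem 1.**

(a) A greedy consensus tree can be computed, with high probability, in expected time $O(kn\log\min\{k,\log n\})$. In particular, $O(kn\log\log n)$ time suffices.

(b) The greedy procedure can be run on any prescribed order of the input clusters in deterministic time $O(kn\log n)$.

**Theorem 2.** The frequency difference consensus tree can be computed, with high probability, in time $O(kn)$. If the cluster frequencies are given, the algorithm is deterministic.

Let *Triangle Vertices* be the problem of listing the vertices of a graph that lie in a triangle. Let $\omega$ be the matrix multiplication exponent.

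**Theorem 3.** Let $k$ be fixed.

(a) Computing the R\* consensus tree reduces, in expected time $\tilde O(n)$ and without error, to polylogarithmically many instances of Triangle Vertices with $O(n)$ edges. Hence it takes expected time $n^{2\omega/(\omega+1)+o(1)}$.

(b) If $k\ge6$, Triangle Vertices on $m$ edges reduces in linear time to R\* consensus of $k$ trees with $6m$ leaves.

(c) If $k=2$, the R\* consensus tree can be computed in expected time $\tilde O(n)$.

The exponent in (a) is below $1.41$, since $\omega<2.372$ [1]. The recent bound $\omega\le9/4$ [20] makes it at most $18/13$. The equivalence in (a) and (b) uses no hardness hypothesis. It implies that a better exponent for six trees would improve the Alon–Yuster–Zwick bound [2] for triangle detection. An analogous equivalence, between quartet distance and counting 4-cycles, is due to Dudek and Gawrychowski [9].

### Main ideas

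1. The crossing relation between two trees is a union of $O(n)$ products of two paths (Section 3).
2. Consider the clusters of frequency $f$. After greedily absorbing $O(k/f)$ random input trees, the undecided clusters can be represented on half as many leaves, in expectation (Section 5).
3. A single tree containing all strong sets can be found by sampling. Testing its clusters is then a triangle problem (Section 6).

## 2. Preliminaries

Write $\operatorname{lca}_T(S)$ for the smallest cluster of $T$ containing $S$. Call $S$ *compatible* with $T$ if it crosses no cluster of $T$. A set with at least two elements is compatible with $T$ exactly when it is a union of children of $\operatorname{lca}_T(S)$.

**Fact 4.** If $S$ and $S'$ cross and both are compatible with $T$, then $\operatorname{lca}_T(S)=\operatorname{lca}_T(S')$.

*Proof.* The two clusters intersect, so they are nested. If the first were strictly smaller, $S$ would lie in a child of the second. That child meets $S'$ and so is contained in $S'$, giving $S\subseteq S'$. The other case is symmetric. ∎

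We use three standard tools on static trees.

* Lowest common ancestor and level ancestor queries take constant time after linear preprocessing [4].
* The maximum weights on $O(n)$ given vertical paths can be found in $O(n)$ total time [13].
* A sequence of $O(n)$ operations "mark a non-root node" and "find the nearest unmarked ancestor" takes $O(n)$ time [11].

**Grouping equal clusters.** As usual (compare [3]), give each leaf a random string of $O(\log kn)$ bits. Give each input node the XOR of the strings of its leaves, and radix sort these values. With high probability, distinct clusters get distinct values. In $O(kn)$ time we thus obtain every cluster's frequency and list of occurrences. This grouping can also be done deterministically in $O(kn\log n)$ time [17]. From now on we assume it is available.

## 3. Crossings between two trees

Let $T$ and $U$ be trees on $X$. For $Z\in(T\cup U)\setminus\{X\}$, let $a_Z$ be the smallest cluster of $T$ that properly contains $Z$. Define $b_Z$ in the same way in $U$. Put

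$$P_Z=\{A\in T: a_Z\subseteq A,\ b_Z\not\subseteq A\},\qquad P'_Z=\{B\in U: b_Z\subseteq B,\ a_Z\not\subseteq B\}.$$

The set $P_Z$ is the possibly empty path from $a_Z$ up to, but excluding, $\operatorname{lca}_T(a_Z\cup b_Z)$. Similarly, $P'_Z$ is a vertical path of $U$.

**Lemma 5.** Clusters $A\in T$ and $B\in U$ cross if and only if $(A,B)\in P_Z\times P'_Z$ for some $Z$.

*Proof.* Suppose $(A,B)\in P_Z\times P'_Z$. Then $Z\subseteq A\cap B$. The set $a_Z$ shows that $A\not\subseteq B$, and $b_Z$ shows that $B\not\subseteq A$.

Conversely, suppose $A$ and $B$ cross. Let $Z$ be an inclusion-maximal member of $T\cup U$ contained in $A\cap B$. One exists because singletons are clusters. Since $Z\subsetneq A$, we have $a_Z\subseteq A$, and maximality gives $a_Z\not\subseteq B$. Symmetrically, $b_Z\subseteq B$ and $b_Z\not\subseteq A$. ∎

**Lemma 6.** Each of the following takes deterministic $O(n)$ time.

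(a) Given weights on the clusters of $U$, in sorted order, find for every $A\in T$ the largest weight of a cluster of $U$ crossing $A$, if there is one.

(b) Construct the tree $T\oplus U=T\cup\{B\in U: B\text{ is compatible with }T\}$.

*Proof.* Compute $\operatorname{lca}_T(B)$ for all $B\in U$ bottom-up, and likewise $\operatorname{lca}_U(A)$ for all $A\in T$. Comparing sizes identifies the common clusters. This gives all $a_Z$ and $b_Z$, and the endpoints of all the paths.

(a) Replace weights by ranks. Find the maximum $m_Z$ on each nonempty $P'_Z$, and bucket sort these values. In decreasing order of $m_Z$, assign $m_Z$ to the unmarked nodes of $P_Z$ and mark them. Nearest-unmarked-ancestor queries skip the marked nodes. Lemma 5 gives correctness.

(b) Use (a), with the roles exchanged, to delete from $U$ all clusters that cross a cluster of $T$. Recompute $a_Z$ and $b_Z$. The parent of $Z$ in the union is the smaller of the two. ∎

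Part (b) was already known [15]. Part (a) removes the bottleneck in the earlier frequency difference algorithms.

**Proof of Theorem 2.** We use the outer loop of Jansson, Rajaby, Shen and Sung [14]. Say that $B$ *defeats* $A$ if they cross and $B$ is at least as frequent as $A$. We want the undefeated input clusters.

One global bucket sort orders the clusters of every input tree by frequency. Set $K_1=T_1$. For $i=2,\dots,k$, let $K_i$ consist of

* the clusters of $K_{i-1}$ not defeated by a cluster of $T_i$, and
* the clusters of $T_i$ not defeated by a cluster of $K_{i-1}$.

Of any two crossing clusters at least one is defeated by the other, so $K_i$ is a tree. Lemma 6 builds it in $O(n)$ time. Its frequency order is obtained by merging two sorted lists.

By induction, $K_k$ contains every undefeated input cluster. Finally, apply Lemma 6(a) to $K_k$ and each $T_i$, and delete the defeated clusters. The total time is $O(kn)$. ∎

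## 4. Greedy consensus in a prescribed order

This section proves Theorem 1(b). Let $Q$ be the tree of clusters accepted so far. For every $i$ we maintain the tree

$$M_i=Q\oplus T_i.$$

Initially $M_i=T_i$. A cluster of $T_j$ is compatible with $Q$ exactly when it has not been deleted from $M_j$. Each test therefore takes constant time, and it remains to implement acceptance.

**Representation.** A node of $M_i$ is a record holding its size, a doubly linked list of children, and a flag for membership in $Q$. Clusters of $Q$ and of $T_i$ are linked to their records in both directions.

To delete a node, splice its child list into that of its parent, and unite the two records in a union–find structure. Parent pointers are read through this structure. Only $O(n)$ records are ever created in $M_i$. Relabeling the smaller set at each union thus gives constant-time parent queries, at total cost $O(n\log n)$ per tree.

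**Finding the smaller side.** Suppose we accept $A\in T_j$, where $A\notin Q$. Let $v=\operatorname{lca}_Q(A)$. Let $I$ be the set of children of $v$ in $Q$ that lie inside $A$, and let $E$ be the set of its other children. Then $|I|\ge2$ and $|E|\ge1$.

In every $M_i$, the region between $v$ and $I\cup E$ is a tree with leaf set $I\cup E$ and no unary nodes. Only its root and leaves are flagged. In $M_j$, the edge above $A$ separates this region into pieces with $\Theta(|I|)$ and $\Theta(|E|)$ nodes.

Starting at that edge, traverse the two pieces in lockstep until one is exhausted. In time $O(\min(|I|,|E|))$ this produces a set $D\in\{I,E\}$ with $|D|=O(\min(|I|,|E|))$. If $D=E$, it also finds $v$.

**Updating $M_i$.** If $A\in T_i$, we only set its flag. Otherwise let $z=\operatorname{lca}_{M_i}(A)$, so that $A\subsetneq z\subseteq v$. We first collect a connected set $W$ of nodes.

* If $D=E$, climb from each member of $D$ until reaching $v$ or a node already visited.
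* If $D=I$, place a token on each member of $D$ and move the tokens upward in round-robin order. A token at the root waits. A token disappears when it enters a node already visited. Stop when one token remains.

Let $W$ be the set of visited nodes, including $D$. In the second case, at most one token passes $z$. The work done above $z$ is therefore at most proportional to the work done below it.

The set $W$ contains $z$. This is clear if $D=I$. If $D=E$, it holds because $z$ contains a member of $E$. The set $W$ also contains every $B\in M_i$ that crosses $A$. Indeed, by Fact 4, such a $B$ is a union of children of $v$. It contains members of both $I$ and $E$, and it does not contain $A$.

Summing the sizes of the members of $D$ bottom-up gives $|B\cap A|$ for every $B\in W$. This identifies $z$ and the clusters crossing $A$. Delete the latter. Every child of $z$ is now inside $A$ or disjoint from $A$, and we can insert $A$.

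* If $D=I$, the children of $z$ in $W$ are exactly those inside $A$. Move them under a new child of $z$, representing $A$.
* If $D=E$, the children of $z$ in $W$ are exactly those disjoint from $A$. Move them under a new record, which takes the place of $z$. The old record becomes its child and now represents $A$.

**Running time.** The update costs $O(|W|)$, apart from the unions. A node of $W$ that is not deleted either lies inside $\bigcup D$ or contains $A$. There are fewer than $2|D|$ nodes of the first kind.

If $D=E$, the nodes of the second kind form a chain of length at most $|E|$. If $D=I$, they are $z$ and the nodes above it, whose cost we have already bounded. The update therefore costs $O(|D|+\text{number of deletions})$. Each cluster of $T_i$ is deleted at most once.

It remains to sum $|D|$, using the smaller-half argument of [12]. Give a node of $Q$ with $d\ge2$ children the weight $d-1$. Accepting $A$ splits the weight of $v$ into the positive integers $|I|-1$ and $|E|$. When $n-1$ is repeatedly split in this way, the smaller parts sum to at most $n\log n$. Hence $\sum|D|=O(n\log n)$, and the total time is $O(kn\log n)$. ∎

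## 5. Greedy consensus in $O(kn\log\log n)$ time

We now use the freedom to break ties. For each frequency $f$, in decreasing order, it suffices to add *any maximal* family of frequency-$f$ clusters that keeps $Q$ a tree. The greedy procedure gives the same result if it scans those clusters first within their class.

We will process the class $\mathcal S_f$ of nontrivial clusters of frequency $f$ in expected time $O(kn/f+f|\mathcal S_f|)$. This can be much less than the input size, so we first need a compressed description of the class.

### 5.1 Small circuits for frequent clusters

A *circuit* on a set $R$ has the singletons of $R$ as inputs. Each gate is the disjoint union of two inputs or earlier gates. Its size $|C|$ is its number of gates.

To *restrict* a circuit to $R'\subseteq R$, intersect all sets with $R'$, drop the empty ones, and bypass gates with one empty argument. This takes linear time. We denote the result by $C|_{R'}$.

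**Lemma 7.** For $1\le g\le k$, we can build in $O(kn)$ time a random circuit $C_g$ on $X$ that computes all clusters of frequency at least $g$. For every fixed $R\subseteq X$, the expected size of $C_g|_R$ is at most $k|R|/g$.

*Proof.* Delete from every input tree the clusters of frequency below $g$. For each remaining non-singleton cluster $S$, choose one of its occurrences uniformly at random. If that occurrence has $d$ children, compute $S$ from them with $d-1$ gates.

Let $e_i(S)$ be one less than the number of children of $S$ in the pruned $T_i$ that meet $R$, or $0$ if none does. If the occurrence in $T_i$ is chosen, exactly $e_i(S)$ of these gates survive the restriction. For each $i$ we have $\sum_Se_i(S)\le|R|$. Each occurrence is chosen with probability at most $1/g$, and the bound follows. ∎

Let $Q$ be a tree on $R$. If a set $S\notin Q$ is compatible with $Q$, its *parts* are the maximal clusters of $Q$ contained in $S$. These are the children of $\operatorname{lca}_Q(S)$ that meet $S$.

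**Lemma 8.** Given a tree $Q$ and a circuit $C$ on $R$, each of the following takes $O(|R|+|C|)$ time.

(a) Decide for every gate whether it belongs to $Q$ and whether it is compatible with $Q$. The error probability per gate can be made any inverse polynomial in $kn$.

(b) Given some gates that are compatible with $Q$ and not in $Q$, list the nodes of $Q$ that are parts of at least one of them.

*Proof.* Compute $|G|$, $\min G$ and $v(G)=\operatorname{lca}_Q(G)$ bottom-up for all inputs and gates $G$. We have $G\in Q$ exactly when $|G|=|v(G)|$.

(a) Give every node $c$ of $Q$ an independent uniform integer $\rho_c\in[1,M]$, where $M$ is a large polynomial in $kn$. For $G\subseteq v$ define

$$h_v(G)=\sum_{c\text{ child of }v}\rho_c\bigl(|G\cap c|-|c|\cdot[\min c\in G]\bigr),$$

where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise.

The coefficient of $\rho_c$ is zero exactly when $G\cap c$ is $\emptyset$ or $c$. Thus $h_{v(G)}(G)=0$ if $G$ is compatible with $Q$. Otherwise this value is zero with probability at most $1/M$.

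Let $G=G_1\sqcup G_2$ and $v=v(G)$. Then $h_v(G)=h_v(G_1)+h_v(G_2)$. If $v(G_j)=v$, the term $h_v(G_j)$ has already been computed. Otherwise $G_j$ lies in a single child $c$ of $v$, found by a level ancestor query, and

$$h_v(G_j)=\rho_c\bigl(|G_j|-|c|\cdot[\min G_j=\min c]\bigr).$$

So each gate takes constant time.

(b) Mark the given gates and scan the circuit top-down. Consider each argument $G_j$ of a marked gate $G$. If $v(G_j)=v(G)$, mark $G_j$. Otherwise report the child of $v(G)$ containing $G_j$. The reported nodes are exactly the required parts. ∎

### 5.2 Processing one frequency class

Fix $f$. An *instance* consists of

* a set $R\subseteq X$ and a tree $Q$ on $R$;
* a set $\mathcal S\subseteq\mathcal S_f$ of *candidates*, whose traces $S\cap R$ are distinct and have at least two elements;
* a circuit $C$ on $R$ that computes these traces.

Within an instance we identify each candidate with its trace. It keeps its list of $f$ occurrences in the input trees. The task is to find a tree $Q^+$ with $Q\subseteq Q^+\subseteq Q\cup\mathcal S$ such that every candidate outside $Q^+$ crosses a cluster of $Q^+$.

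The initial instance has $R=X$, $\mathcal S=\mathcal S_f$ and $C=C_g$, where $g$ is the power of two with $f/2<g\le f$.

A *survivor* is a candidate that is compatible with the current $Q$ but does not belong to it. A node of $Q$ is *active* if it is a part of some survivor. Let $U_i$ be the tree on $R$ formed by the trivial clusters and the candidates that occur in $T_i$.

**Algorithm.**

1. Put $t=\lceil4k/f\rceil$, and draw $J$ uniformly from $\{0,\dots,t-1\}$. Repeat $J$ times: draw $i$ uniformly from $\{1,\dots,k\}$ and set $Q\leftarrow Q\oplus U_i$.
2. Use Lemma 8 to find the set $\mathcal S'$ of survivors and the active nodes. If $\mathcal S'$ is empty, return $Q$.
3. Put $R'=\{\min c:c\text{ is active}\}$. Recurse on $R'$, the star on $R'$, the candidates $\mathcal S'$ and the circuit $C|_{R'}$. Let $Q'$ be the result.
4. Call a survivor $S$ *chosen* if $S\cap R'\in Q'$. Return $Q$ together with the chosen survivors.

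We first analyze the *ideal execution*, in which the grouping and all the tests of Lemma 8 are correct.

**Lemma 9.** The algorithm is correct, and Step 4 takes $O(|R|)$ time.

*Proof.* Every part of a survivor $S$ meets $R'$. This gives the following property.

(∗) The sets $S$ and $S\cap R'$ have the same lca $v$ in $Q$, and $S$ is the union of the children of $v$ that meet $S\cap R'$.

In particular, the new traces are distinct and have at least two elements, so the recursive instance is valid.

Two survivors cross if and only if their traces on $R'$ cross. The "if" direction is immediate. Conversely, let $S_1$ and $S_2$ cross. By Fact 4 they are unions of children of the same node. Each of $S_1\cap S_2$, $S_1\setminus S_2$ and $S_2\setminus S_1$ then contains an active node, and so meets $R'$.

The chosen survivors are therefore pairwise non-crossing, and every other survivor crosses one of them. A candidate that is not a survivor already belongs to $Q$ or crosses a cluster of $Q$. This proves correctness.

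To build the output, compute $\operatorname{lca}_Q(B)$ for all $B\in Q'$. Take a chosen $S$ with lca $v$, and consider each child $B$ of $S\cap R'$ in $Q'$.

* If $\operatorname{lca}_Q(B)=v$, then $B$ is the trace of a chosen survivor. Make that survivor a child of $S$.
* Otherwise, make the child of $v$ that contains $B$ a child of $S$.

A chosen set that receives no parent in this way becomes a child of its lca. By (∗), the chosen sets with lca $v$ are nested exactly as their traces are. Thus each of them, and each child of $v$, gets as its parent the smallest such set properly containing it, or $v$ if there is none. ∎

The key point is that the instance shrinks.

**Lemma 10.** $\mathbb E|R'|\le|R|/2$ and $\mathbb E|\mathcal S'|\le|\mathcal S|/4$.

*Proof.* Imagine making $t$ draws in Step 1, independently of $J$. They produce trees $Q_0\subseteq\dots\subseteq Q_t$. Let $\alpha_j$ be the number of active nodes of $Q_j$.

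*An inactive node stays inactive.* Suppose $c\in Q_j$ is a part of a survivor $S$ at some later time. Then $S$ was a survivor at time $j$, and $c$ was already a maximal cluster inside $S$. So $c$ was active at time $j$.

*An active node becomes inactive at the next draw with probability at least $f/k$.* Let $c$ be active, and let $S$ be an inclusion-minimal survivor having $c$ as a part. With probability $f/k$ the next tree contains $S$, and then $S$ is added.

Suppose that afterwards $c$ is still a part of some survivor $S_1$. Then $S_1\ne S$, and the two sets are nested, because both contain $c$ and they do not cross. The case $S_1\subsetneq S$ contradicts the minimality of $S$. The case $S\subsetneq S_1$ contradicts the maximality of $c$ inside $S_1$. So $c$ has become inactive.

The tree $Q_t$ has fewer than $2|R|$ nodes, and each turns from active to inactive at most once. Hence $\frac fk\sum_{j<t}\mathbb E\alpha_j\le2|R|$, and

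$$\mathbb E|R'|\le\mathbb E\alpha_J\le\frac{2k|R|}{ft}\le\frac{|R|}2.$$

A candidate survives only if none of its $f$ trees was drawn. This has probability $\frac1t\sum_{j<t}(1-f/k)^j\le\frac k{ft}\le\frac14$. ∎

**Lemma 11.** Given $C_g$, the class $\mathcal S_f$ is processed in expected time $O(kn/f+f|\mathcal S_f|)$.

*Proof.* Consider one call. Distributing the candidates to their input trees takes $O(f|\mathcal S|)$ time, using a reusable array of $k$ lists.

Fewer than $2|R|$ candidates occur in any one $T_i$, since their traces are distinct and non-crossing. Each is an interval in the leaf order of $T_i$. Radix sort these intervals and the positions of the elements of $R$, in base $\lceil\sqrt n\rceil$. A scan with a stack then builds $U_i$. Together with Lemma 6(b), one draw costs $O(|R|+\sqrt n)$.

Excluding recursion, the call therefore costs

$$O\Bigl(\tfrac kf\bigl(|R|+\sqrt n\bigr)+f|\mathcal S|+|C|\Bigr).$$

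In the ideal execution, the sets $R$ do not depend on the random choices made in building the circuits. Since $C=C_g|_R$, Lemma 7 gives $\mathbb E|C|\le(2k/f)\,\mathbb E|R|$.

Treat $R$ and $\mathcal S$ as empty after termination. By Lemma 10, at recursion depth $r$ we have $\mathbb E|R|\le n/2^r$ and $\mathbb E|\mathcal S|\le|\mathcal S_f|/4^r$. The expected number of calls is at most $\sum_r\min(1,n/2^r)=O(\log n)$. Summing over $r$, and using $\sqrt n\log n=O(n)$, proves the lemma. ∎

### 5.3 Proof of Theorem 1(a)

Put $F=\lceil\log^2n\rceil$.

*Frequencies at least $F$.* These occur only if $k\ge F$. Sample $\lceil(k/F)\ln n\rceil$ input trees independently. There are at most $2kn/F$ clusters of frequency at least $F$, and each is missed with probability at most $1/n$. For each missed cluster, add one tree containing it.

In expectation we now have $O(k/\log n)$ trees. Run the algorithm of Section 4 on them, scanning only the clusters of original frequency at least $F$, in frequency order. This takes $O(kn)$ expected time.

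*Frequencies below $F$.* Put $L=\min(k,F)$. Build $C_g$ for every power of two $g\le L$, in total time $O(kn\log L)$. Apply Lemma 11 to the remaining classes in decreasing order. Since $\sum_ff|\mathcal S_f|\le2kn$, the expected time is

$$O\Bigl(kn+\sum_{f\le L}\frac{kn}f\Bigr)=O(kn\log L)=O(kn\log\min\{k,\log n\}).$$

*Errors.* The ideal execution makes polynomially many tests in expectation. With $O(\log kn)$-bit random values, the real execution therefore differs from it with probability at most $(kn)^{-c-3}$. Abort after $(kn)^{c+3}$ steps. Erroneous executions then add only $O(1)$ to the expected time. By Markov's inequality, the ideal execution is aborted with probability $O((kn)^{-c-1})$. ∎

## 6. The R\* consensus tree

In this section $k$ is fixed, and $\tilde O$ hides factors $(\log n)^{O(k)}$. Range trees count the points in an axis-parallel box of fixed dimension in polylogarithmic time, after $\tilde O(n)$ preprocessing [5].

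### 6.1 A tree containing every strong set

**Lemma 12.** In expected time $\tilde O(n)$ we can construct a tree $K$ on $X$ that contains every strong set.

*Proof.* Represent each leaf $x$ by a point in $k+1$ dimensions. Its coordinates are $x$ itself and its positions in the leaf orders of $T_1,\dots,T_k$.

Fix two leaves $b$ and $y$. The vote of $T_i$ on $\{b,y,x\}$ depends only on whether $x$ lies in each of three clusters: $\operatorname{lca}_{T_i}(\{b,y\})$, its child containing $b$, and its child containing $y$. Each of these is an interval in one coordinate.

Now take any set of leaves $x$ defined by the votes for $O(\log n)$ fixed pairs and by $O(\log n)$ comparisons of $x$ with fixed labels. It is described by a disjoint union of $\tilde O(1)$ boxes, so we can count it in $\tilde O(1)$ time. We can also sample from it uniformly in $\tilde O(1)$ time, by binary search on the first coordinate.

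We build a graph $H$ on $X$. For every leaf $b$, start with $V=\{x:x<b\}$. While $V$ is nonempty, draw $y\in V$ uniformly, add the edge $by$ to $H$, and set

$$V\leftarrow\{x\in V\setminus\{y\}: bx|y\text{ wins}\}.$$

For each pair $x,y$, at most one of $bx|y$ and $by|x$ wins. So each step at least halves $|V|$ in expectation. If $V$ is still nonempty after $\lceil\log n\rceil+1$ steps, which has probability at most $1/2$, restart for this $b$. The construction takes $\tilde O(n)$ expected time.

*Every strong set $A$ induces a connected subgraph of $H$.* Let $b\in A$ with $b\ne\min A$. As long as the drawn leaves $y$ lie outside $A$, the leaf $\min A$ stays in $V$. Since $V$ ends up empty, some drawn leaf lies in $A$. So $b$ has a smaller neighbor in $A$, which proves the claim.

Following [7, 16], give each edge $ab$ the weight $s(a,b)=|\{x:ab|x\text{ wins}\}|$. Each weight takes $\tilde O(1)$ time to compute. Let $A$ be strong.

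* If $a,b\in A$, then $s(a,b)\ge n-|A|$.
* If $a\in A$ and $b\notin A$, then $ab|x$ wins for no $x\in A$, because $ax|b$ wins. So $s(a,b)\le n-|A|-1$.

Insert the edges of $H$ in order of decreasing weight, and let $K$ consist of all connected components that ever appear. Once exactly the edges of weight at least $n-|A|$ have been inserted, $A$ is a component. ∎

### 6.2 Testing clusters with triangles

Call an ordered triple $(a,b,c)$ of distinct leaves *bad* if $ab|c$ does not win.

A *query* $(W,Y,Y')$ consists of a leaf set $W$ and clusters $Y\subseteq Y'$ of $K$. It asks whether some bad triple has $a,b\in Y$, $c\notin Y'$, and at least two of its three leaves in $W$. A *batch* is a collection of queries whose sets $W$ are nonempty and pairwise disjoint.

**Lemma 13.** A batch reduces, in $\tilde O(n)$ time, to $\tilde O(1)$ instances of Triangle Vertices with at most $3n$ edges each.

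*Proof.* An *attribute* is a precomputed function from leaves to $O(\log n)$-bit nonnegative integers. We first cover the sought triples by $\tilde O(1)$ cases, each described by $O(k)$ comparisons between attributes of $a$, $b$ and $c$.

*The query conditions.* Fix which two of the three leaves lie in $W$. Each leaf of a set $W$ gets as attributes the index of its query and the endpoints of $Y$ and $Y'$ in the leaf order of $K$. We require the two selected leaves to have query indices, and these to be equal. The conditions $a,b\in Y$ are then comparisons. So is $c\notin Y'$, once we fix the side of $Y'$ on which $c$ lies.

*The votes.* Take a heavy-path decomposition of $T_i$. The path from the root to a leaf $x$ meets $O(\log n)$ heavy paths $\pi_0(x),\pi_1(x),\dots$. Pad this sequence with an identifier unique to $x$. Let $\delta_j(x)$ be the depth of the last ancestor of $x$ on $\pi_j(x)$.

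For distinct $x,x'$ there is a unique $j$ with $\pi_j(x)=\pi_j(x')$ and $\pi_{j+1}(x)\ne\pi_{j+1}(x')$. Their lowest common ancestor has depth $\min(\delta_j(x),\delta_j(x'))$. The vote of $T_i$ on a triple is determined by the relative order of the three such depths.

For every tree, enumerate the value of $j$ for each of the three pairs, and the outcomes ($<$, $=$ or $>$) of the $O(1)$ comparisons just described. Keep the cases in which $ab|c$ does not win. The conditions on $\pi_{j+1}$ force the leaves to be distinct.

*From comparisons to equalities.* An inequality $\alpha<\beta$ holds exactly when, at some bit position, $\alpha$ has a $0$, $\beta$ has a $1$, and the higher bits agree. Enumerate this position for every inequality between attributes of different leaves. (Similar decompositions connect range queries with triangles in [10].)

There are still $\tilde O(1)$ cases. Each now consists of conditions on single leaves and three equalities between tuples of attributes:

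$$\varphi_1(a)=\psi_1(b),\qquad\varphi_2(b)=\psi_2(c),\qquad\varphi_3(c)=\psi_3(a).$$

*The graph.* For each case, form a tripartite graph whose $r$-th part consists of the values of $\varphi_r$ and $\psi_r$. Each leaf that satisfies the single-leaf conditions for a role contributes an edge:

* as $a$, the edge $\psi_3(a)\,\varphi_1(a)$;
* as $b$, the edge $\psi_1(b)\,\varphi_2(b)$;
* as $c$, the edge $\psi_2(c)\,\varphi_3(c)$.

Every triple of this case gives a triangle, and every triangle comes from such a triple. The query index is a component of one of the three tuples. So a query has answer yes exactly when, in some case, a vertex carrying its index lies in a triangle. ∎

**Proof of Theorem 3(a).** Build $K$ by Lemma 12. We must find and delete its non-strong clusters.

Take a heavy-path decomposition of $K$, and consider one heavy path $z_1\subset\dots\subset z_t$. For $x\in z_t$, let $h(x)$ be the least $j$ with $x\in z_j$. Recursively halve the index interval $[1,t]$. Whenever an interval $I$ is split just after index $m$, create a *probe* $(W,m)$ with $W=\{x\in z_t:h(x)\in I\}$. Also create the extra probe $(z_t,t)$.

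Say that a probe $(W,m)$ *rejects* $j\in[1,t]$ if the query

$$\bigl(W,\ z_{\min(j,m)},\ z_{\max(j,m)}\bigr)$$

has answer yes. We claim that $z_j$ is non-strong exactly when some probe rejects $j$.

A yes answer supplies a bad triple with $a,b\in z_j$ and $c\notin z_j$, so $z_j$ is not strong. Conversely, take such a bad triple, with $h(a)\le h(b)$ by symmetry. If $c\notin z_t$, the extra probe rejects $j$. Otherwise $h(b)\le j<h(c)$. The probe at which $h(b)$ and $h(c)$ are separated has $b,c\in W$ and $h(b)\le m<h(c)$, so it rejects $j$. This proves the claim.

Moving $j$ toward $m$ only relaxes the query. The indices rejected by a probe therefore form an interval that is empty or contains $m$, and two binary searches find it.

Group the probes by the number of light edges above their heavy path and by their depth in the halving, counting the extra probes as a separate depth. There are $O(\log^2n)$ groups, and within each group the sets $W$ are disjoint. Running the binary searches of a group simultaneously, we need $O(\log^3n)$ batches in total. Lemma 13 completes the reduction.

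Finally, Triangle Vertices on $m$ edges is solved by the method of [2]. Enumerate the triangles that contain a vertex of degree at most $\Delta$, in $\tilde O(m\Delta)$ time. Then square the adjacency matrix of the at most $2m/\Delta$ remaining vertices. Taking $\Delta=m^{(\omega-1)/(\omega+1)}$ gives time $m^{2\omega/(\omega+1)+o(1)}$. ∎

### 6.3 Six trees encode triangles

**Proof of Theorem 3(b).** Let $G$ be a simple graph with $m\ge1$ edges and no isolated vertices. For every ordered pair $(p,q)$ of adjacent vertices, create leaves $a_{pq}$, $b_{pq}$ and $c_{pq}$, of types A, B and C respectively. For each vertex $v$, put

$$Y_v=\{a_{vp},\,b_{vp}:p\text{ adjacent to }v\}.$$

We call a vote for $xy|z$ simply a *vote for $z$*. Given a leaf set $D$ and an ordering of the other leaves, their *caterpillar* has as nontrivial clusters the unions of $D$ with the proper suffixes of the ordering, including the empty suffix. It abstains on triples inside $D$. On any other triple it votes for the earliest leaf outside $D$.

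Define six trees.

* $T_1$ and $T_2$ are caterpillars in which $D$ is the set of A-leaves. The leaves $b_{vq}$ and $c_{pq}$ are sorted by the key $q$, increasingly in $T_1$ and decreasingly in $T_2$. Among equal keys, B precedes C in both trees. The remaining ties are broken oppositely in the two trees.
* $T_3$ and $T_4$ are defined in the same way, with $D$ the set of B-leaves. The leaves $a_{vp}$ and $c_{pq}$ are sorted by the key $p$, and A precedes C among equal keys.
* $T_5=T_6$ has the sets $Y_v$ as its nontrivial clusters.

If $k>6$, add stars, which never vote. Note that in each pair of caterpillars, two ordered leaves of the same type appear in opposite orders.

Take distinct $x,y\in Y_v$ and $z\notin Y_v$. The trees $T_5$ and $T_6$ give $z$ two votes. Up to the symmetry between A and B, there are four cases.

1. *$x$ and $y$ have type A, and $z$ does not.* Then $T_1$ and $T_2$ also vote for $z$, so $xy|z$ wins.
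2. *All three have type A.* Then $T_1$ and $T_2$ abstain, while $T_3$ and $T_4$ vote for different leaves. So $x$ and $y$ get at most one vote each, and $xy|z$ wins.
3. *$x$ and $z$ have type A, and $y$ has type B.* Then $T_1$ and $T_2$ vote for $y$, while $T_3$ and $T_4$ vote once for $x$ and once for $z$. The totals for $x,y,z$ are $1,2,3$, so $xy|z$ wins.
4. *$x=a_{vp}$, $y=b_{vq}$ and $z=c_{p'q'}$.* Put $e=[p=p']$ and $e'=[q=q']$. The totals for $x,y,z$ are $1+e$, $1+e'$ and $4-e-e'$. So $xy|z$ wins unless $e=e'=1$.

Hence $Y_v$ fails to be strong exactly when $v$ has two adjacent neighbors, that is, when $v$ lies in a triangle. The trees are built in linear time by radix sort. Which sets $Y_v$ occur in the consensus tree can be read off in linear time from lowest common ancestors and sizes. ∎

### 6.4 Two trees

**Proof of Theorem 3(c).** Let $|A|\ge2$ and $v_i=\operatorname{lca}_{T_i}(A)$. We claim that $A$ is strong exactly when it is compatible with both trees and $A=v_1\cap v_2$.

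Suppose an input cluster $B$ crosses $A$. Choose $a\in A\cap B$, $b\in A\setminus B$ and $c\in B\setminus A$. One of the two trees votes for $ac|b$, so $ab|c$ does not win.

Now suppose $A$ is compatible with both trees. For $a,b\in A$ and $c\notin A$, neither tree votes for $ac|b$ or $bc|a$. So $ab|c$ wins exactly when it gets a vote. It does get one whenever $c\notin v_1\cap v_2$.

It remains to consider $c\in(v_1\cap v_2)\setminus A$. The children of each $v_i$ partition $A$ into at least two blocks. The pairs separated by the first partition form a connected graph on $A$, so some such pair $a,b$ is also separated by the second. For this pair, neither tree votes for $ab|c$. This proves the claim.

Build $K$ by Lemma 12. Test all its clusters for compatibility by Lemma 6, and compute each $|v_1\cap v_2|$ with one two-dimensional range count. The expected time is $\tilde O(n)$. ∎

## 7. What remains open

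Theorem 1(a) is still a factor of up to $\log\log n$ above linear, and it chooses its own tie-breaking. We do not know whether greedy consensus can be computed in $O(kn)$ time. A deterministic linear-time method for grouping equal clusters would make Theorem 2 deterministic. For R\* consensus, it remains open whether near-linear time is possible for $k=3,4,5$.
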